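\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}

\title{Short Proofs for the Exact Implementation of Linear Network
Operators by Graph Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Segarra, Marques, and Ribeiro determined which linear operators are
node-invariant or node-variant graph filters (GFs) of a given shift. They
also gave a construction of a shift for any rank-one operator $ab^T$
without zero entries on a connected graph. We give short, self-contained
proofs of these results. Both characterizations follow from a single
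interpolation formula. The rank-one result needs no eigendecomposition:
divide the rows of the Laplacian by $b$ and its columns by $a$, and remove
one factor from the minimal polynomial. This argument covers all strongly
connected directed graphs, and it avoids a diagonalizability assumption
that the original proof uses and that can fail. On undirected graphs, the
rescaled Laplacian is diagonalizable whenever any shift implementing $ab^T$
is.
\end{abstract}

\begin{IEEEkeywords}
Graph signal processing, node-variant graph filter, shift design, minimal
polynomial, finite-time consensus.
\end{IEEEkeywords}

\section{Introduction}

The nodes of a network can process their data by repeatedly exchanging
values with their neighbors and combining what they observe. Graph signal
processing describes one exchange by a sparse matrix, the shift, and the
whole computation by a graph filter (GF) \cite{SM13,IGSS}. A basic question
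is which linear operators can be computed exactly in this way.

Segarra, Marques, and Ribeiro \cite{SMR} answer it with three results. For
a given shift, their Propositions 1 and 4 identify the operators that are
node-invariant and node-variant GFs. When the shift can be chosen, their
Proposition 3 states that every rank-one operator without zero entries is a
node-invariant GF on any connected graph. The first two proofs split
Vandermonde systems into groups of equations and examine their ranks and
consistency. The third proof is the longest. It builds a shift on a
spanning tree, computes a left and a right eigenvector, proves two lemmas
on weighted incidence matrices, and then applies the first result.

The tools used here have precedents. Expressing a function of a
diagonalizable matrix by Lagrange interpolation is classical
\cite[Ch.~1]{Higham}, so no novelty is claimed for the node-invariant
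criterion. The response of a node-variant GF to an eigenvector appears, in
matrix form, in \cite[Sec.~II-B]{SMR} and \cite[Prop.~1]{GAS}. Sundaram and
Hadjicostis used minimal polynomials for finite-time consensus \cite{SH07},
and observability for the computation of general functions \cite{SH08}. The
work closest to our rank-one proof is that of Hendrickx, Jungers,
Olshevsky, and Vankeerberghen \cite[Sec.~4.1]{HJOV}, who obtain
$\one\one^T$ by removing one factor from a minimal polynomial.
Lemma~\ref{L:minpoly} adapts their argument. Laplacians of balanced
digraphs, and the rescaling of their rows to compute weighted averages, are
standard in consensus theory \cite{OFM}. Symmetric shifts for projections
of higher rank are studied in \cite{Romero}.

This paper reproves all three results, using nothing from \cite{SMR}.
Section~\ref{S:model} gives the definitions. Section~\ref{S:given} obtains
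both characterizations from one explicit filter. Section~\ref{S:shift},
which is independent of Section~\ref{S:given}, proves the rank-one result.
The simplification there is that only the kernels of the shift and of its
transpose matter, and a two-sided rescaling of the Laplacian prescribes
both. Section~\ref{S:examples} compares the constructions on small graphs,
and Section~\ref{S:concl} concludes. The approximate designs of \cite{SMR}
are not considered.

\noindent\textbf{Notation:} $I$ is the identity, $\one$ is the all-one
vector, and $\diag(x)$ is the diagonal matrix with diagonal $x$. A scalar
matrix is a multiple of $I$. Shifts, target operators, and filter
coefficients are real, while eigenvalues and eigenvectors may be complex.

\section{Graphs, shifts, and filters}\label{S:model}

Let $\G$ be a directed graph on the nodes $1,\dots,N$, where a link $(j,i)$
allows $i$ to read from $j$. It is \emph{undirected} if every link is
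present in both directions, and \emph{strongly connected} if a directed
path leads from every node to every other. For undirected graphs, this is
ordinary connectedness. A \emph{shift} is a matrix
$S\in\mathbb{R}^{N\times N}$ with $S_{ij}=0$ whenever $i\ne j$ and $(j,i)$
is not a link.

\subsection{Node-invariant and node-variant GFs}

A GF of length $L$ is an operator
\begin{equation}\label{E:filter}
H=\sum_{l=0}^{L-1}C_lS^l .
\end{equation}
It is \emph{node-variant} if the $C_l$ are diagonal, and
\emph{node-invariant} if they are scalar, $C_l=c_lI$. Write
$C(t):=\sum_l t^lC_l$. If $Sv=\lambda v$, then $S^lv=\lambda^lv$, and hence
\begin{equation}\label{E:response}
Hv=C(\lambda)\,v .
\end{equation}

\subsection{The Laplacian}\label{Ss:lap}

Let $\G$ be strongly connected. If it is undirected, let $W$ be its
zero-one adjacency matrix. Otherwise, take a closed walk that visits every
node, and let $W_{ij}$ be the number of times it uses the link $(j,i)$. In
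both cases, row $i$ and column $i$ of $W$ have the same sum $d_i$. The
Laplacian $\Lap:=\diag(d)-W$ is therefore a shift with
$\Lap\one=\Lap^T\one=0$, and for real $x$
\[
x^T\Lap x=x^T\Lap^Tx=\tfrac12\sum_{i,j}W_{ij}(x_i-x_j)^2 .
\]
The links of positive weight connect all nodes, so this sum vanishes only
for constant $x$. Thus
\begin{equation}\label{E:kerL}
\ker\Lap=\ker\Lap^T=\spn\{\one\}.
\end{equation}

\section{Exact design of GFs for a given shift}\label{S:given}

In this section, as in \cite{SMR}, the shift is diagonalizable:
$S=V\diag(\lambda_1,\dots,\lambda_N)V^{-1}$. The columns of $V$ are
$v_1,\dots,v_N$, and $D$ is the number of distinct eigenvalues.

\subsection{Conditions for perfect implementation}

\begin{proposition}\label{P:given}
Let $L\ge D$. An operator $B$ is a node-variant (respectively,
node-invariant) GF of length $L$ if and only if, on each eigenspace
$\ker(S-\lambda I)$, it agrees with some complex diagonal (respectively,
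scalar) matrix $G_\lambda$.
\end{proposition}

\begin{proof}
Necessity is \eqref{E:response}. Conversely, with $\lambda$ and $\nu$
ranging over the distinct eigenvalues, set
\begin{equation}\label{E:lagrange}
C(t):=\sum_{\lambda}G_\lambda\prod_{\nu\ne\lambda}
\frac{t-\nu}{\lambda-\nu}.
\end{equation}
This polynomial has degree less than $D$, has diagonal (respectively,
scalar) coefficients, and satisfies $C(\lambda)=G_\lambda$. By
\eqref{E:response}, its filter agrees with $B$ on a basis of eigenvectors,
so $B=\sum_lC_lS^l$. As $B$ and $S$ are real, each $C_l$ can be replaced by
its real part.
\end{proof}

\subsection{The conditions in coordinates}

The two criteria of \cite{SMR} are Proposition~\ref{P:given} written entry
by entry. The quantities denoted there by $[\mathbf{u}_i]_k$ and
$[\tilde{\mathbf{b}}_i]_k$ are $V_{ik}$ and $[BV]_{ik}$.

\begin{corollary}[{\cite[Prop.~1]{SMR}}]\label{C:inv}
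Let $B=V\diag(\beta)V^{-1}$, where $\beta_k=\beta_m$ whenever
$\lambda_k=\lambda_m$. Then $B$ is a node-invariant GF of any length
$L\ge D$.
\end{corollary}

\begin{proof}
Take $G_{\lambda_k}=\beta_kI$.
\end{proof}

\begin{corollary}[{\cite[Prop.~4]{SMR}}]\label{C:var}
Suppose that, for every node $i$:\\
a) $[BV]_{ik}=0$ whenever $V_{ik}=0$;\\
b) among the indices $k$ with $V_{ik}\ne0$, the ratio $[BV]_{ik}/V_{ik}$
depends only on $\lambda_k$.\\
Then $B$ is a node-variant GF of any length $L\ge D$.
\end{corollary}

\begin{proof}
Let $[G_\lambda]_{ii}$ be the ratio that b) assigns to $i$ and $\lambda$,
or zero if there is none. Then $[Bv_k]_i=[G_{\lambda_k}v_k]_i$, by b) when
$V_{ik}\neq0$ and by a) otherwise.
\end{proof}

The coefficient formulas in \cite[Cors.~1 and 2]{SMR} can also be read from
\eqref{E:response}. Let $\Psi_{kl}:=\lambda_k^l$ for $0\le l<L$. In
Corollary~\ref{C:inv}, the equality $H=B$ means $\Psi c=\beta$. This system
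is solvable, so the pseudoinverse gives a solution $c=\Psi^\dagger\beta$.
In Corollary~\ref{C:var}, the equality means
\begin{equation}\label{E:coeffs}
V_{ik}\,[\Psi h_i]_k=[BV]_{ik}\quad\text{for all }i,k,
\end{equation}
where $h_i:=([C_0]_{ii},\dots,[C_{L-1}]_{ii})^T$. If $V$ has no zero entry
and $D=N$, then a) and b) hold for every $B$. With $L=N$, the matrix $\Psi$
is then invertible, and \eqref{E:coeffs} determines each $h_i$ uniquely.

\section{Designing the shift}\label{S:shift}

We now fix the target $ab^T$ and choose the shift. Diagonalizability is no
longer assumed. It is treated separately in Section~\ref{Ss:diag}.

\subsection{Rank-one operators}

\begin{lemma}\label{L:minpoly}
Let $a,b\in\mathbb{R}^N$ be nonzero, and let $S\in\mathbb{R}^{N\times N}$
satisfy $\ker S=\spn\{a\}$ and $\ker S^T=\spn\{b\}$. Then $ab^T$ is a real
polynomial in $S$ of degree at most $N-1$.
\end{lemma}

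\begin{proof}
Since $S$ is singular, its minimal polynomial has the form $t\,q(t)$, with
$\deg q\le N-1$. The matrix $Q:=q(S)$ satisfies $SQ=QS=0$, and $Q\neq0$ by
minimality. From $SQ=0$ we get $Q=ay^T$ for some $y\ne0$. Then $QS=0$ gives
$y^TS=0$, so $y=\gamma b$ with $\gamma\ne0$. Hence $ab^T=q(S)/\gamma$.
\end{proof}

For $a=b=\one$, the argument in \cite{HJOV} identifies $y$ through a
division by $\one^T\one$. Using $QS=0$ instead allows $b^Ta=0$.

\begin{proposition}[{cf.\ \cite[Prop.~3]{SMR}}]\label{P:rankone}
Let $\G$ be strongly connected, and let $a,b\in\mathbb{R}^N$ have no zero
entries. Then $ab^T$ is a node-invariant GF, of degree at most $N-1$, of
the shift
\begin{equation}\label{E:shift}
S:=\diag(b)^{-1}\,\Lap\,\diag(a)^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
The matrix $S$ has the zero pattern of $\Lap$, so it is a shift. By
\eqref{E:kerL}, $\ker S=\spn\{a\}$ and $\ker S^T=\spn\{b\}$. Apply
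Lemma~\ref{L:minpoly}.
\end{proof}

This completes the proof of the three results. The connectivity hypothesis
cannot be weakened. If no directed path leads from $j$ to $i\ne j$, then
entry $(i,j)$ of every GF is zero, whereas $a_ib_j\ne0$. In particular,
taking $a=\one$ and $b=\one/N$ shows that a GF can achieve average
consensus if and only if $\G$ is strongly connected. This contains
\cite[Cor.~3]{SMR}.

\begin{remark}\label{R:tree}
Lemma~\ref{L:minpoly} also applies to the particular shift proposed in
\cite{SMR}. For an undirected spanning tree with adjacency relation $\sim$,
that shift is $\mu I+T$, where $\mu$ is arbitrary,
\begin{equation}\label{E:tree}
T_{ii}=\sum_{j\sim i}a_jb_j,\qquad T_{ij}=-a_ib_j\quad(i\sim j),
\end{equation}
and all other entries of $T$ vanish. This is \eqref{E:shift} with $\Lap$
replaced by the symmetric tree Laplacian $\Lap_w$ with nonzero weights
$w_{ij}=a_ib_ia_jb_j$. Summing the equations $\Lap_wx=0$ over the nodes on
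one side of an edge $\{i,j\}$ gives $w_{ij}(x_i-x_j)=0$. So $\Lap_w$
satisfies \eqref{E:kerL}, and $ab^T$ is a polynomial in $T$, hence in
$\mu I+T$.
\end{remark}

\subsection{Diagonalizable shifts}\label{Ss:diag}

Diagonalizability is a standing assumption in \cite{SMR}, and the rank-one
proof there uses it without checking it for \eqref{E:tree}. One may
therefore wish to have it as part of the conclusion. On undirected graphs,
the setting of that proof, \eqref{E:shift} provides it whenever this is
possible.

\begin{proposition}\label{P:diag}
In Proposition~\ref{P:rankone}, let $\G$ be undirected. If $b^Ta\ne0$, the
shift \eqref{E:shift} is diagonalizable with real eigenvalues. If $b^Ta=0$,
then $ab^T$ is not a polynomial in any diagonalizable matrix.
\end{proposition}

\begin{proof}
The symmetric matrix $K:=\diag(a)^{-1}\Lap\diag(a)^{-1}$ is positive
semidefinite with kernel $\spn\{a\}$, and $S=\Delta K$ for
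$\Delta:=\diag(b)^{-1}\diag(a)$. Since $b^TS=0$, the hyperplane $b^\perp$
is invariant under $S$. If $b^Ta\ne0$, then $a\notin b^\perp$, so $x^TKy$
is an inner product on $b^\perp$. The restriction of $S$ is self-adjoint
for it, because $KS=K\Delta K$ is symmetric. Hence $b^\perp$ has a basis of
real eigenvectors of $S$, which $a$ completes to an eigenbasis of
$\mathbb{R}^N$.

If $b^Ta=0$, then $ab^T$ is nonzero and has square zero, so it is not
diagonalizable. Every polynomial in a diagonalizable matrix is
diagonalizable.
\end{proof}

When $b^Ta\ne0$, this gives the filter in closed form:
\begin{equation}\label{E:product}
ab^T=(b^Ta)\prod_{\lambda\ne0}\bigl(I-S/\lambda\bigr),
\end{equation}
where $\lambda$ ranges over the distinct nonzero eigenvalues of $S$.
Indeed, both sides vanish on $b^\perp$ and send $a$ to $(b^Ta)a$. For
$a=b=\one$, this is the Laplacian consensus scheme of Kibangou \cite{Kib}.

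\section{Examples}\label{S:examples}

The following three examples are not needed for the proofs. In each of
them, $a=\one$ and $b^Ta\ne0$.

\subsection{A defective tree shift}

Take the path on three nodes with center $1$, and $b=(1,1,-1)^T$. Then
\eqref{E:tree} and \eqref{E:shift} give
\[
T=\begin{pmatrix}0&-1&1\\-1&1&0\\-1&0&1\end{pmatrix},\quad
S=\begin{pmatrix}2&-1&-1\\-1&1&0\\1&0&-1\end{pmatrix}.
\]
The characteristic polynomial of $T$ is $t(t-1)^2$, and $T-I$ has rank two.
So $T$ is not diagonalizable, and normalizing $a$ and $b$ only rescales it.
The argument of \cite{SMR} does not apply to this shift, although its
conclusion holds by Remark~\ref{R:tree}. In contrast, $S$ has eigenvalues
$0$ and $1\pm\sqrt2$, and $ab^T=I+2S-S^2$.

\subsection{Using every link}

Simulations in \cite[Sec.~VI-C]{SMR} suggest applying \eqref{E:tree} to the
whole graph rather than to a tree. This can fail. On the undirected
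four-cycle with $b=(1,1,-1,1)^T$, the resulting $T$ annihilates both $\one$
and $z=(0,1,0,-1)^T$. Any polynomial in $T$ multiplies these two vectors by
the same number, whereas $ab^T\one=2\cdot\one$ and $ab^Tz=0$. The shift
\eqref{E:shift} uses every link of an undirected graph and always works.

\subsection{A directed cycle}

Proposition~\ref{P:diag} does not extend to directed graphs, whatever shift
is chosen. Let $N=3$, let node $i$ read only from node $i+1$ modulo $3$,
and take $b=(4,4,1)^T$. A shift $S$ that has $ab^T$ as a polynomial
commutes with it, so $Sa=\mu a$ and $b^TS=\mu b^T$ for some $\mu$. These
equations and the zero pattern force
\[
S=\mu I+\kappa M,\qquad
M=\begin{pmatrix}1&-1&0\\0&1&-1\\-4&0&4\end{pmatrix},
\]
and $\kappa\ne0$ because $ab^T$ is not scalar. The characteristic
polynomial of $M$ is $t(t-3)^2$, and $M-3I$ has rank two. Thus a suitable
shift exists by Proposition~\ref{P:rankone}, but none is diagonalizable.

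\section{Conclusions}\label{S:concl}

The exact-implementation results of \cite{SMR} were derived from two
formulas. For a given diagonalizable shift, the interpolant
\eqref{E:lagrange} implements every operator that a node-invariant or
node-variant GF can implement. For a rank-one target without zero entries,
the rescaled Laplacian \eqref{E:shift} is a suitable shift on every graph
that admits one, and its minimal polynomial supplies the filter
coefficients.

\begin{thebibliography}{11}

\bibitem{SM13}
A.~Sandryhaila and J.~M.~F. Moura, ``Discrete signal processing on
graphs,'' \emph{IEEE Trans. Signal Process.}, vol.~61, no.~7,
pp.~1644--1656, 2013.

\bibitem{IGSS}
E.~Isufi, F.~Gama, D.~I. Shuman, and S.~Segarra, ``Graph filters for signal
processing and machine learning on graphs,'' arXiv:2211.08854, 2022.

\bibitem{SMR}
S.~Segarra, A.~G. Marques, and A.~Ribeiro, ``Distributed linear network
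operators using graph filters,'' arXiv:1510.03947. Published as ``Optimal
graph-filter design and applications to distributed linear network
operators,'' \emph{IEEE Trans. Signal Process.}, vol.~65, no.~15, 2017.

\bibitem{Higham}
N.~J. Higham, \emph{Functions of Matrices: Theory and Computation}. SIAM,
2008.

\bibitem{GAS}
F.~Gama, B.~G. Anderson, and S.~Sojoudi, ``Node-variant graph filters in
graph neural networks,'' arXiv:2106.00089, 2021.

\bibitem{SH07}
S.~Sundaram and C.~N. Hadjicostis, ``Finite-time distributed consensus in
graphs with time-invariant topologies,'' in \emph{Proc. American Control
Conf.}, 2007, pp.~711--716.

\bibitem{SH08}
S.~Sundaram and C.~N. Hadjicostis, ``Distributed function calculation and
consensus using linear iterative strategies,'' \emph{IEEE J. Sel. Areas
Commun.}, vol.~26, no.~4, 2008.

\bibitem{HJOV}
J.~M. Hendrickx, R.~M. Jungers, A.~Olshevsky, and G.~Vankeerberghen,
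``Graph diameter, eigenvalues, and minimum-time consensus,''
\emph{Automatica}, vol.~50, no.~2, 2014; arXiv:1211.6324.

\bibitem{OFM}
R.~Olfati-Saber, J.~A. Fax, and R.~M. Murray, ``Consensus and cooperation
in networked multi-agent systems,'' \emph{Proc. IEEE}, vol.~95, no.~1,
pp.~215--233, 2007.

\bibitem{Romero}
D.~Romero, S.~Mollaebrahim, B.~Beferull-Lozano, and C.~Asensio-Marco,
``Fast graph filters for decentralized subspace projection,''
arXiv:2011.07579, 2020.

\bibitem{Kib}
A.~Y. Kibangou, ``Graph Laplacian based matrix design for finite-time
distributed average consensus,'' in \emph{Proc. American Control Conf.},
2012.

\end{thebibliography}
\end{document}
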